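\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\OO{\mathcal O}
\def\m{\mathfrak m}
\def\depth{\operatorname{depth}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\Eu{\operatorname{Eu}}
\def\CC{\operatorname{CC}}

\keywords{Bruce-Roberts number, relative Bruce-Roberts number, non-isolated singularity, logarithmic characteristic variety}
\subjclass[2020]{Primary 32S25; Secondary 58K40, 32S50, 13H10}

\begin{document}

\title[Bruce-Roberts Numbers with Arbitrary Singular Locus]{The Bruce-Roberts Numbers of a Function on a Variety with Arbitrary Singular Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
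Two formulas are known for a function $f$ on an ICIS $(X,0)$. The first gives $\mu_{BR}^-(f,X)$ in terms of Milnor and Tjurina numbers, and the second gives $\mu_{BR}(f,X)-\mu_{BR}^-(f,X)$. We prove the second for every reduced Cohen-Macaulay germ, with no further hypothesis, and bound its error for other germs. We extend the first to every hypersurface. There it shows that $\mu_{BR}^-(f,X)$ is at least the Milnor number of $f|_X$, and we characterize equality. This inequality fails for a complete intersection of two quadrics. We also find the exact range of the Cohen-Macaulay property of $LC(X)^-$: it holds for all nonlinear sections $X$ of a holonomic Cohen-Macaulay germ $V$ if and only if $V$ is tame.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\OO_n,\m)$ be the local ring of holomorphic functions on $(\C^n,0)$ and $\Theta_n$ its module of vector fields. The Milnor number $\mu(f)$ of $f\in\m$ is the colength of $Jf=df(\Theta_n)$. Throughout, $(X,0)\subset(\C^n,0)$ is a reduced germ of dimension $d<n$, with ideal $I_X$ and local ring $\OO_X$. Using the module $\Theta_X$ of vector fields which preserve $I_X$, Bruce and Roberts \cite{BR} introduced the numbers
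\[
\mu_{BR}(f,X)=\dim_\C\frac{\OO_n}{df(\Theta_X)},\qquad
\mu_{BR}^-(f,X)=\dim_\C\frac{\OO_n}{df(\Theta_X)+I_X}.
\]

For an isolated complete intersection singularity (ICIS), Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite{ICIS} proved that
\begin{align}
\mu_{BR}^-(f,X)&=\mu(X\cap f^{-1}(0),0)+\mu(X,0)-\tau(X,0),\label{first}\\
\mu_{BR}(f,X)&=\mu_{BR}^-(f,X)+\mu(f)-\dim_\C\frac{\OO_n}{Jf+I_X}+\dim_\C\frac{I_X\cap Jf}{I_XJf},\label{second}
\end{align}
whenever the left hand sides are finite. Isolated hypersurface singularities had been treated in \cite{Kou,IHS,rel}. There are later versions for $1$-forms \cite{BFL,forms} and for maps \cite{BKR2}, again on isolated singularities. For general $X$, Bivi\`a-Ausina, Kourliouros and Ruas \cite{BKR} express $\mu_{BR}(f,X)-\mu(f)$ as the colength of a module of vector fields.

Here the singular locus is arbitrary. Our first main result is that \eqref{second} \emph{holds for every Cohen-Macaulay germ}, and so for every complete intersection (Theorem \ref{BRthm}). For other germs the formula can fail, and its error is bounded by the local cohomology of $\OO_X$.

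The second extends \eqref{first} to \emph{every hypersurface} $X=h^{-1}(0)$ (Theorems \ref{LG} and \ref{top}):
\[
\mu_{BR}^-(f,X)=\dim_\C\frac{Jh+\langle h\rangle}{J(f,h)+\langle h\rangle}=\mu(f|_X)+q(f,X).
\]
The ideal $J(f,h)$ is generated by the $2$-minors of the Jacobian matrix of $(f,h)$. The number $\mu(f|_X)$ is $(-1)^d(1-\chi(F))$, where $F$ is the Milnor fibre of $f|_X$; on an ICIS it is $\mu(X\cap f^{-1}(0),0)$. The term $q(f,X)$, which replaces $\mu-\tau$, is the length of an explicit module. If $df(0)=0$, it vanishes exactly when $Jh+\langle h\rangle$ is of linear type with Cohen-Macaulay Rees algebra. The resulting inequality $\mu_{BR}^-(f,X)\ge\mu(f|_X)$ is false for complete intersections of codimension two (Example \ref{quadrics}).

It is also proved in \cite{ICIS} that the relative logarithmic characteristic variety $LC(X)^-$ of an ICIS is Cohen-Macaulay, and the non-isolated case is raised in \cite[Section 4]{rel}. An ICIS is a nonlinear section of a point, so we ask which germs can replace the point. Our third main result (Theorem \ref{char}) is that a holonomic Cohen-Macaulay germ can do so \emph{if and only if it is tame}. The same condition decides whether all its sections admit a topological formula like \eqref{first}. Sufficiency is an instance of the familiar acyclicity argument for approximation complexes \cite{HSV}, used for tame arrangements in \cite{CDFV} and for tame divisors in \cite{Wal}. The new point is necessity. It comes from an exact formula for a class of germs which need not be tame, including all holonomic Cohen-Macaulay threefolds (Theorem \ref{almost}).

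The first two results require neither tameness nor holonomicity. For instance, they apply to generic determinants, which are not tame (Example \ref{det}).

\section{The relative Bruce-Roberts number}

We say that $f$ has an \emph{isolated critical point on $X$} if $\mu_{BR}^-(f,X)<\infty$. In that case, at each nearby point $x\ne0$ of $X$ there is $\xi\in\Theta_X$ with $\xi(f)(x)\neq0$. The flow of $\xi/\xi(f)$ identifies $(X,x)$ with a product $X'\times\C$ on which $f$ is the projection.

Put $Z_i=Z_i(X)=\Hom_{\OO_X}(\Omega_X^i,\OO_X)$. Then $Z_0=\OO_X$ and $Z_1=\Theta_X/I_X\Theta_n$. Since $X$ is reduced, $Z_i=0$ for $i>d$. The contraction $(\iota_f\eta)(\alpha)=\eta(df\wedge\alpha)$ defines a complex
\[
Z(f):\quad 0\longrightarrow Z_d\longrightarrow\cdots\longrightarrow Z_1\longrightarrow Z_0\longrightarrow0
\]
with $\dim_\C H_0(Z(f))=\mu_{BR}^-(f,X)$. For $\xi\in Z_1$ set $(\xi\wedge\eta)(\alpha)=\eta(\iota_\xi\alpha)$. Then
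\begin{equation}\label{homotopy}
\iota_f(\xi\wedge\eta)+\xi\wedge\iota_f\eta=\xi(f)\,\eta .
\end{equation}
So all the homology of $Z(f)$ has finite length when $f$ has an isolated critical point on $X$.

Let $\Lambda(f)$ be the Koszul complex of the partial derivatives of $f$ over $\OO_X$, with terms $\Lambda_i=\bigwedge^i\OO_X^n$. Dualizing the surjections $\Omega^i_{\C^n}\otimes\OO_X\to\Omega_X^i$ makes $Z(f)$ a subcomplex of $\Lambda(f)$. We set
\[
\beta(X)=\sum_{j=1}^{d-1}\binom n{j+1}\dim_\C H^j_\m(\OO_X).
\]
This number may be infinite. It is zero when $X$ is Cohen-Macaulay.

\begin{prop}\label{key}
Suppose that $f$ has an isolated critical point on $X$, and let $N$ be the image of $H_1(Z(f))\to H_1(\Lambda(f))$. Then
\[
\dim_\C\frac{df(\Theta_X)\cap I_X}{I_XJf}\le\dim_\C N\le\beta(X).
\]
\end{prop}

\begin{proof}
A $1$-cycle of $\Lambda(f)$ is the class of some $\xi\in\Theta_n$ with $\xi(f)\in I_X$. Sending it to $\xi(f)$ gives a well defined map $H_1(\Lambda(f))\to I_X/I_XJf$. This map takes $N$ onto $(df(\Theta_X)\cap I_X)/I_XJf$, which proves the first inequality.

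Let $\Lambda'\subset\Lambda(f)$ be the subcomplex formed by the terms of index at most $d$. Then $Z(f)\subset\Lambda'\subset\Lambda(f)$. We apply local hypercohomology $\mathbb H_\m^{-1}$, placing the term of index $i$ in degree $-i$. The complexes $Z(f)$ and $\Lambda(f)$ have homology of finite length, the latter because $Jf\supset df(\Theta_X)$. For them, therefore, $\mathbb H^{-1}_\m$ is naturally $H_1$. Hence $H_1(Z(f))\to H_1(\Lambda(f))$ factors through $\mathbb H_\m^{-1}(\Lambda')$. The spectral sequence $H^j_\m(\Lambda'_i)\Rightarrow\mathbb H_\m^{j-i}(\Lambda')$ gives
\[
\dim_\C\mathbb H^{-1}_\m(\Lambda')\le\sum_{i=1}^d\binom ni\dim_\C H^{i-1}_\m(\OO_X).
\]
The term $i=1$ vanishes since $X$ is reduced, and the remaining sum is $\beta(X)$.
\end{proof}

The two Bruce-Roberts numbers are related by the exact sequence
\begin{equation}\label{seq}
0\longrightarrow\frac{I_X}{df(\Theta_X)\cap I_X}\longrightarrow\frac{\OO_n}{df(\Theta_X)}\longrightarrow\frac{\OO_n}{df(\Theta_X)+I_X}\longrightarrow0 .
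\end{equation}
If $I_X=\langle h\rangle$, Proposition \ref{key} identifies its first term with $\OO_n/Jf$.

\begin{cor}\label{hyp}
For every hypersurface $X$ and every $f$ with $\mu_{BR}(f,X)<\infty$,
\[
\mu_{BR}(f,X)=\mu(f)+\mu_{BR}^-(f,X).
\]
\end{cor}

When $h$ has an isolated singularity, the two ideals in the next theorem have colengths $\tau(X,0)$ and, by the L\^e-Greuel formula, $\mu(X\cap f^{-1}(0),0)+\mu(X,0)$. The theorem then reduces to \eqref{first}. Otherwise both colengths are infinite, but the quotient still has finite length.

\begin{thm}\label{LG}
Let $I_X=\langle h\rangle$ and suppose that $\mu_{BR}^-(f,X)<\infty$. Then
\[
\mu_{BR}^-(f,X)=\dim_\C\frac{Jh+\langle h\rangle}{J(f,h)+\langle h\rangle}.
\]
\end{thm}

\begin{proof}
Let $B\subset\Lambda_1$ be the module of boundaries of $\Lambda(f)$. The map $dh:\Lambda_1\to Jh\,\OO_X$ is onto, has kernel $Z_1$, and takes $B$ onto $J(f,h)\OO_X$. So the quotient in the statement is $\Lambda_1/(Z_1+B)$, the module considered in \cite{BKR}. Applying $df$ to it gives the exact sequence
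\[
0\longrightarrow\frac{H_1(\Lambda(f))}{N}\longrightarrow\frac{\Lambda_1}{Z_1+B}\longrightarrow\frac{\OO_X}{df(Z_1)}\longrightarrow H_0(\Lambda(f))\longrightarrow0 .
\]
By Proposition \ref{key}, $N=0$. The ring $\OO_X$ is Cohen-Macaulay of dimension $n-1$, and $\Lambda(f)$ is the Koszul complex of $n$ elements generating an ideal of finite colength. It therefore has Euler characteristic zero and no homology of index at least $2$. So $H_0(\Lambda(f))$ and $H_1(\Lambda(f))$ have the same length, and the result follows.
\end{proof}

To compare this number with the topology of $f|_X$ we use characteristic cycles. Fix a Whitney stratification of a neighbourhood of $0$. A function $w$ which is constant on strata can be written in terms of Euler obstructions as $w=\sum_S(-1)^{\dim S}a_S\Eu_{\overline S}$. We put $\CC(w)=\sum_Sa_S[\overline{N^*S}]$. Suppose that $f$ has at most an isolated stratified critical point at $x$ on the support of $w$, and let $F_x$ be its Milnor fibre at $x$. The index formula of \cite{BMPS,STV} says that
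\begin{equation}\label{index}
\mu_w(f)_x:=w(x)-\sum_Sw(S)\,\chi(S\cap F_x)=(\CC(w)\cdot df)_x .
\end{equation}
The right hand side is the intersection number at $(x,df(x))$ with the graph of $df$. For $w=(-1)^d1_X$ and $x=0$ we get $\mu(f|_X)$. The flows of $\Theta_X$ preserve the canonical Whitney stratification of $X$, so \eqref{index} applies to functions with finite Bruce-Roberts numbers.

Let $I_X=\langle h\rangle$, and write $\xi(h)=a_\xi h$ for $\xi\in\Theta_X$. We introduce a variable $s$ and define
\[
A_f=\frac{\C\{x,s\}}{\langle\xi(f)-a_\xi s:\ \xi\in\Theta_X\rangle},\qquad q(f,X)=\dim_\C\frac{T_f}{sT_f},
\]
where $T_f\subset A_f$ consists of the elements killed by a power of $h$. Recall that an ideal is \emph{of linear type} if its symmetric and Rees algebras coincide. For free divisors, this condition was related to characteristic classes by Liao \cite{Liao}.

\begin{thm}\label{top}
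Let $I_X=\langle h\rangle$ and suppose that $\mu_{BR}(f,X)<\infty$. Then
\[
\mu_{BR}^-(f,X)=\mu(f|_X)+q(f,X).
\]
If $Jh+\langle h\rangle$ is of linear type and has Cohen-Macaulay Rees algebra, then $q(f,X)=0$. The converse holds when $df(0)=0$.
\end{thm}

\begin{proof}
Let $(x,p)$ be the coordinates of $T^*\C^n$. For $\xi=\sum\xi_j\partial/\partial x_j$ put $\hat\xi=\sum\xi_jp_j$. The symmetric algebra of $Jh+\langle h\rangle$ is $\OO_n[p,s]/\langle\hat\xi-a_\xi s:\xi\in\Theta_X\rangle$, and the Rees algebra is its quotient by the $h$-power torsion. Let $\mathcal S$ and $\mathcal R=\mathcal S/T$ be their analytic local rings at $(0,df(0),0)$. Then $\mathcal R$ is the local ring of the $(n+1)$-dimensional variety
\[
W=\overline{\{(x,\,s\,dh/h,\,s):h(x)\ne0\}}.
\]
By Ginsburg's theorem \cite[Theorem 3.2]{Gin}, the cycle of $W\cap\{s=0\}$ is $\CC((-1)^n1_{\C^n\setminus X})$.

Consider the sequence $y=(s,p_1-\partial f/\partial x_1,\dots,p_n-\partial f/\partial x_n)$. Since $\mathcal S/y\mathcal S=\OO_n/df(\Theta_X)$, it defines a finite map germ $W\to\C^{n+1}$. By \eqref{index}, the degree of this map is
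\[
e=e(y;\mathcal R)=\mu(f)+\mu(f|_X).
\]

The ring $A_f=\mathcal S/\langle p-df\rangle$ is finite over $\C\{s\}$. Its quotient $A_f/T_f$ has no nonzero submodule of finite length, so it is free over $\C\{s\}$. Its rank is the length of the subspace of $\{h\ne0\}$ given by $df=\delta\,dh/h$, for small $\delta\ne0$.

On $W$ we have $|s|\,\|dh\|=\|p\|\,|h|$. The \L ojasiewicz inequality $\|dh\|\ge|h|^\theta$, with $\theta<1$, then shows that $s=0$ on $W\cap\{h=0\}$. Thus the fibre $y^{-1}(\delta,0)$ lies in the smooth part $W\cap\{h\neq0\}$, and it is the subspace just described. So the rank of $A_f/T_f$ is $e$, and
\[
\mu_{BR}(f,X)=\dim_\C A_f/sA_f=e+q(f,X).
\]
Corollary \ref{hyp} now gives the formula.

For the remaining statements, observe that
\[
e+q(f,X)=\dim_\C\mathcal S/y\mathcal S\ge\dim_\C\mathcal R/y\mathcal R\ge e .
\]
The last inequality is an equality exactly when $\mathcal R$ is Cohen-Macaulay (or zero). In that case $y$ is $\mathcal R$-regular, so $q(f,X)=\dim_\C T/yT$. By Nakayama's lemma, $q(f,X)=0$ if and only if $T=0$ and $\mathcal R$ is Cohen-Macaulay. When $df(0)=0$ we have localized at the homogeneous maximal ideal, where both properties of the graded algebras can be tested.
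\end{proof}

In particular, $\mu_{BR}^-(f,X)\ge\mu(f|_X)$ on every hypersurface. The same inequality holds on an ICIS of dimension at least two, by \eqref{first} and the theorem $\mu\ge\tau$ of Looijenga and Steenbrink \cite{LS}. One might expect it on all complete intersections, but this is false.

\begin{ex}\label{quadrics}
Let $X\subset\C^5$ be given by $au+bv=bu+cv=0$, and let $f=a+c+u$. This is a reduced complete intersection of dimension three. The vector fields
\begin{gather*}
a\partial_a+b\partial_b+c\partial_c,\qquad u\partial_u+v\partial_v,\qquad u\partial_u-2a\partial_a-b\partial_b,\\
v\partial_u-a\partial_b-2b\partial_c,\qquad u\partial_v-c\partial_b-2b\partial_a
\end{gather*}
belong to $\Theta_X$. They send $f$ to $a+c$, $u$, $u-2a$, $v-2b$ and $-2b$, which generate $\m$. So $\mu_{BR}^-(f,X)\le1$.

By homogeneity, the Milnor fibre of $f|_X$ is $F=X\cap\{f=1\}$. Its part with $u=v=0$ is an affine plane. On the remaining part, $(a,b,c)=\lambda(v^2,-uv,u^2)$ with $\lambda(u^2+v^2)+u=1$. This surface is the disjoint union of $\{u^2+v^2\ne0\}\cong(\C^*)^2$ and two affine lines. Hence $\chi(F)=3$ and $\mu(f|_X)=2>\mu_{BR}^-(f,X)$.
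\end{ex}

The singular locus in this example has dimension two. We do not know whether the inequality holds for all complete intersections with one-dimensional singular locus.

\section{The relative logarithmic characteristic variety}

In this section $X$ is \emph{holonomic}: the flows of $\Theta_X$ divide it into finitely many logarithmic strata $X_\alpha$. These form a Whitney stratification. By Bertini's theorem, a generic form of any given degree has finite Bruce-Roberts numbers.

The space $LC(X)\subset T^*\C^n$ is defined by the functions $\hat\xi$, for $\xi\in\Theta_X$. We define $LC(X)^-$ by adding $I_X$ to these equations, so that it meets the graph of $df$ in a space of length $\mu_{BR}^-(f,X)$. Its components are the $n$-dimensional varieties $\overline{N^*X_\alpha}$ \cite[Proposition 1.14]{BR}. When it is Cohen-Macaulay it has no embedded components, and it then agrees with the space defined in \cite{ICIS} by an ideal quotient.

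We say that $X$ \emph{has a Milnor formula} if there is a function $w$ on $X$, constant on strata, such that
\[
\mu_{BR}^-(f,X)_x=\mu_w(f)_x
\]
for all $x$ near $0$ and all $f$ with an isolated critical point on $(X,x)$. For an ICIS, \eqref{first} is the Milnor formula with $w=(-1)^d1_X+(\mu-\tau)1_{\{0\}}$.

Let $\mathcal Z$ be the complex on $T^*\C^n$ formed by the pull-backs of the $Z_i$, with differential $\sum p_j\iota_{x_j}$. Its zeroth homology is $\OO_{LC(X)^-}$. The sequence $y=p-df$ is regular on each of its terms, and $\mathcal Z/y\mathcal Z=Z(f)$.

\begin{lem}\label{euler}
There is a function $w$, constant on strata, such that
\[
\sum_i(-1)^i\dim_\C H_i(Z(f))_x=\mu_w(f)_x
\]
for all $x$ near $0$ and all $f$ with an isolated critical point on $(X,x)$.
\end{lem}

\begin{proof}
As in \eqref{homotopy}, the sheaves $H_i(\mathcal Z)$ are supported on $LC(X)^-$. The left hand side is the alternating sum of the Koszul Euler characteristics $\chi(y;H_i(\mathcal Z))$. By Serre's formula, each of these is the intersection number of the graph of $df$ with the $n$-dimensional cycle of $H_i(\mathcal Z)$. Choose $w$ so that $\CC(w)$ is the alternating sum of these cycles, and apply \eqref{index}.
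\end{proof}

The following is essentially \cite[Proposition 5.11]{BR}; see also \cite[Section 4]{rel}.

\begin{prop}\label{equiv}
The following conditions are equivalent:
\begin{enumerate}
\item[a)] $LC(X)^-$ is Cohen-Macaulay;
\item[b)] $X$ has a Milnor formula;
\item[c)] $\mu_{BR}^-(f,X)=\sum_x\mu_{BR}^-(f_u,X)_x$ for every $f$ with an isolated critical point on $X$ and every small deformation $f_u$ of $f$.
\end{enumerate}
\end{prop}

\begin{proof}
Under a), lengths are intersection numbers, so b) holds with $\CC(w)=[LC(X)^-]$. Intersection numbers are conserved, so b) implies c).

Assume c), and take $f\in\m^2$ with an isolated critical point on $X$. Then $y=p-df$ is a system of parameters of $LC(X)^-$ at $(0,0)$. Its multiplicity is the length of a generic fibre of $y$, that is, $\sum_x\mu_{BR}^-(f+l,X)_x$ for a small generic linear form $l$. By c), this equals the colength of $y$. So $LC(X)^-$ is Cohen-Macaulay at $(0,0)$. Being conic, it is then Cohen-Macaulay along $T_0^*\C^n$.
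\end{proof}

We call a reduced Cohen-Macaulay germ \emph{tame} if $\depth Z_i\ge i$ for all $i$, the zero module having infinite depth. For a hypersurface, $Z_i\cong\Omega^{n-i}(\log X)/\Omega_{\C^n}^{n-i}$, so this is the usual condition that $\Omega^j(\log X)$ has projective dimension at most $j$.

Tameness passes to nearby points, by semicontinuity of depth. It passes from $X$ to $X\times\C$, because $Z_i(X\times\C)$ is the pull-back of $Z_i\oplus Z_{i-1}$. A dual module over a Cohen-Macaulay germ of dimension $d$ has depth at least $\min(2,d)$. So the condition only concerns $i\ge3$, and it is automatic for $d\le2$.

Suppose now that $X$ is Cohen-Macaulay, that $d\geq2$, and that $f$ has an isolated critical point on $X$. The cycles of $Z(f)$ are the modules
\[
K_i=\Hom(\Omega^i_X/df\wedge\Omega_X^{i-1},\OO_X).
\]
They have depth at least $2$ and vanish for $i\ge d$. If $\depth K_i\ge3$, then $Z_i/K_i$ has depth at least $2$. It has finite colength in $K_{i-1}$, so the two are equal. Thus
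\begin{equation}\label{short}
0\longrightarrow K_i\longrightarrow Z_i\longrightarrow K_{i-1}\longrightarrow0\quad\text{is exact if }\depth K_i\ge3 .
\end{equation}

\begin{lem}\label{homology}
In this situation, assume that $\depth Z_i\ge i$ for all $i\ne3$. Then $\depth K_i\ge i+1$ for $i\ge3$, and $H_i(Z(f))=0$ for $i\ge2$. Moreover, $H^2_\m(K_2)\cong H^2_\m(Z_3)$ and
\[
H_1(Z(f))\cong\ker\big(\iota_f:H^2_\m(Z_3)\to H^2_\m(Z_2)\big).
\]
\end{lem}

\begin{proof}
If $i\ge4$ and $\depth K_i\ge i+1$, then \eqref{short} gives $\depth K_{i-1}\ge i$. The first claim follows by descending induction. Hence \eqref{short} is exact for all $i\ge3$, which is the second claim. As $\depth K_3\ge4$, the map $\iota_f$ induces an isomorphism $H^2_\m(Z_3)\cong H^2_\m(K_2)$.

Put $B=\iota_f(Z_2)\cong Z_2/K_2$. Since $K_1$ and $Z_2$ have depth at least $2$,
\[
K_1/B\cong H^1_\m(B)\cong\ker\big(H^2_\m(K_2)\to H^2_\m(Z_2)\big).\qedhere
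\]
\end{proof}

On a tame germ $H^2_\m(Z_3)=0$, so $Z(f)$ is acyclic. This is also clear for $d\le1$. By Lemma \ref{euler}, a tame holonomic germ therefore has a Milnor formula.

By a \emph{hypersurface section} of a Cohen-Macaulay germ $X$ of dimension $d\ge2$ we mean $X_0=X\cap t^{-1}(0)$, where $t\in\m$ has an isolated critical point on $X$. Away from $0$, the germ $X$ is locally a product with projection $t$. So $X_0$ is Cohen-Macaulay, reduced and holonomic.

\begin{lem}\label{sections}
Let $X_0$ be a hypersurface section of $X$.
\begin{enumerate}
\item[a)] If $X$ is tame, then $X_0$ is tame.
\item[b)] If $X_0$ is tame and $d\ge3$, then $\depth Z_i(X)\ge i$ for $i\ne3$. Moreover, $X$ is tame away from $0$, and $H^2_\m(Z_3(X))$ has finite length.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K_i$ be the cycles of $Z(t)$. Applying $\Hom(\Omega^i_X/dt\wedge\Omega_X^{i-1},-)$ to $0\to\OO_X\stackrel t\to\OO_X\to\OO_{X_0}\to0$, we get an injection
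\[
K_i/tK_i\longrightarrow Z_i(X_0).
\]
By the product structure, its cokernel has finite length.

a) By Lemma \ref{homology}, $\depth K_i\ge i+1$ for $i\ge2$. So $K_i/tK_i$ has depth at least $i\ge2$, and it equals $Z_i(X_0)$.

b) At a point $x\ne0$, the sheaf $K_i$ is the pull-back of the module $Z_i$ of the fibre of $t$. It therefore has depth at least $3$ at $x$, and so does $Z_3\cong K_3\oplus K_2$. By local duality, $H^2_\m(K_i)$ and $H^2_\m(Z_3)$ have finite length.

Let $i\ge3$. For $2\le j<i$ we have $H^j_\m(K_i/tK_i)\cong H^j_\m(Z_i(X_0))=0$. Thus $t$ is surjective on $H^2_\m(K_i)$, which vanishes by Nakayama's lemma. Also $t$ is injective on the $\m$-torsion modules $H^3_\m(K_i),\dots,H^i_\m(K_i)$, so these vanish too. Hence $\depth K_i\ge i+1$.

Now \eqref{short} gives $\depth Z_i\ge i$ for $i\ge4$. These bounds persist at nearby points, where we have already seen that $\depth Z_3\ge3$.
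\end{proof}

\begin{thm}\label{almost}
Let $X$ be a holonomic Cohen-Macaulay germ of dimension $d\ge3$ with a tame hypersurface section, which always exists if $d=3$. Let $w$ be as in Lemma \ref{euler}. For every $f$ with an isolated critical point on $X$,
\[
\mu_{BR}^-(f,X)=\mu_w(f)_0+\dim_\C\ker\big(\iota_f:H^2_\m(Z_3)\to H^2_\m(Z_2)\big).
\]
Moreover, $LC(X)^-$ is Cohen-Macaulay if and only if $\iota_{x_1},\dots,\iota_{x_n}$ all vanish on $H^2_\m(Z_3)$.
\end{thm}

\begin{proof}
The formula follows from Lemmas \ref{euler}, \ref{homology} and \ref{sections}. Denote its last term by $\kappa(f)$. There is no such term at the points $x\neq0$, where $X$ is tame. Since $\mu_w$ is conserved, any small deformation $f_u$ satisfies
\[
\mu_{BR}^-(f,X)-\sum_x\mu_{BR}^-(f_u,X)_x=\kappa(f)-\kappa(f_u).
\]
We have $\iota_f=\sum_j(\partial f/\partial x_j)\iota_{x_j}$. If all the $\iota_{x_j}$ vanish on $H=H^2_\m(Z_3)$, then $\kappa$ is constant and condition c) of Proposition \ref{equiv} holds.

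Suppose instead that $\iota_{x_j}\ne0$ on $H$. Choose $r$ with $\m^{r-1}H=0$, let $f$ be a generic form of degree $r$, and put $f_u=f+ux_j$. On $H$ we have $\iota_{f_u}=u\,\iota_{x_j}$. So $\kappa(f_u)<\kappa(f)$ for $u\ne0$, and c) fails.
\end{proof}

Let $(V,0)\subset(\C^N,0)$ be reduced, holonomic and Cohen-Macaulay. A \emph{nonlinear section} of $V$ is a germ $X=g^{-1}(V)$, where $n>\operatorname{codim}V$ and $g:(\C^n,0)\to(\C^N,0)$ is transverse to the logarithmic strata of $V$ away from $0$. For $V=\{0\}$ these are the ICIS of positive dimension.

Such an $X$ is cut out of $\C^n\times V$ by the components $t_1,\dots,t_N$ of $y-g(x)$, where $y$ now denotes the coordinates of $\C^N$. After a generic linear change of the $t_i$, each map $(t_1,\dots,t_j)$ is a submersion on the strata at all its zeros other than $0$. This holds by hypothesis at the points of $X$, and by Bertini's theorem elsewhere. By the curve selection lemma, the stratified critical points of $t_j$ on $\{t_1=\dots=t_{j-1}=0\}$ lie in $\{t_j=0\}$ near the origin. So $X$ is obtained from $\C^n\times V$ by $N$ successive hypersurface sections. In particular it is reduced, holonomic and Cohen-Macaulay.

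\begin{thm}\label{char}
Let $V$ be a reduced holonomic Cohen-Macaulay germ. The following conditions are equivalent:
\begin{enumerate}
\item[a)] $LC(X)^-$ is Cohen-Macaulay for every nonlinear section $X$ of $V$;
\item[b)] every nonlinear section of $V$ has a Milnor formula;
\item[c)] $V$ is tame.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions a) and b) are equivalent by Proposition \ref{equiv}. If $V$ is tame, then so is $\C^n\times V$, and so is every nonlinear section by Lemma \ref{sections}. Thus c) implies b).

Suppose that $V$ is not tame. We construct a section for which a) fails. Take generic linear coordinates $y_1,\dots,y_N$ and put $V_j=V\cap\{y_1=\dots=y_j=0\}$. The two-dimensional member of this chain is tame. So there is $j$ such that $Y=V_j$ is not tame and $V_{j+1}$ is tame. Put $t=y_{j+1}$. By Lemma \ref{sections}, the module $H=H^2_\m(Z_3(Y))$ is nonzero and of finite length. By Lemma \ref{homology}, the module $L=H_1(Z(t))$, computed on $Y$, satisfies $\dim_\C L\le\dim_\C H$.

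The map
\[
g(z,y_{j+2},\dots,y_N)=(0,\dots,0,z^2,y_{j+2},\dots,y_N)
\]
is transverse to the strata away from $0$. Indeed, the image of its differential is the linear space which cuts out $V_j$ if $z\ne0$, and the one which cuts out $V_{j+1}$ if $z=0$. The section $X=g^{-1}(V)$ is the double cover $\{z^2=t\}\subset Y\times\C$, so $\OO_X=\OO_Y\oplus z\OO_Y$. The function $z$ has an isolated critical point on $X$, and its zero set $V_{j+1}$ is tame. Thus Theorem \ref{almost} applies to $X$.

Let $K_i$ be the cycles of $Z(t)$ on $Y$, and $K_i'$ the cycles of $Z(z)$ on $X$. The map $z:X\to\C$ is a flat base change of $t:Y\to\C$, so $K_i'=K_i\otimes\OO_X$. Applying Lemma \ref{homology} to both $X$ and $Y$, we obtain
\begin{equation}\label{double}
\dim_\C H^2_\m(Z_3(X))=\dim_\C H^2_\m(K_2')=2\dim_\C H .
\end{equation}

Next we compute $H_1(Z(z))$. The module $\Omega^2_X$ is the quotient of $\Omega^2_{Y\times\C}\otimes\OO_X$ by the multiples of $dt-2z\,dz$. So the elements of $Z_2(X)$ are the sums $\eta+\partial_z\wedge\xi$, with $\eta\in Z_2(Y)\otimes\OO_X$ and $\xi\in Z_1(Y)\otimes\OO_X$, such that
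\[
\iota_t\eta=2z\,\xi\qquad\text{and}\qquad\xi(t)=0 .
\]
The contraction $\iota_z$ sends such an element to $\xi$. Hence $\xi\in K_1'$ is a boundary exactly when the class of $z\xi$ in $L\otimes\OO_X$ is zero. This gives
\[
H_1(Z(z))\cong z\,(L\otimes\OO_X).
\]
If $L\ne0$, this module has dimension less than $2\dim_\C L$, by Nakayama's lemma. In all cases its dimension is less than $2\dim_\C H$. By \eqref{double} and Lemma \ref{homology}, $\iota_z$ does not vanish on $H^2_\m(Z_3(X))$. Theorem \ref{almost} shows that $LC(X)^-$ is not Cohen-Macaulay.
\end{proof}

The next example shows that Theorem \ref{top} gives a purely topological formula on some germs which are not tame.

\begin{ex}\label{det}
Let $V=\{\det A=0\}$ in the space of $r\times r$ matrices, with $r\ge3$. It is holonomic, stratified by rank. Its Jacobian ideal $\mathcal J$ is generated by the $(r-1)$-minors and contains $\det A$. This ideal is of linear type \cite{Hun} and has Cohen-Macaulay Rees algebra \cite{Bru}. So, whenever $\mu_{BR}(f,V)<\infty$,
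\[
\mu_{BR}^-(f,V)=\mu(f|_V),\qquad\mu_{BR}(f,V)=\mu(f)+\mu(f|_V).
\]

We claim that $V$ is not tame. The Gulliksen-Neg{\aa}rd resolution \cite{GN} shows that $\Theta_V$ is generated by the fields $A\mapsto CA$ and $A\mapsto AC$, with $C$ constant. It also shows that $\Tor_4^{\C[A]}(\C[A]/\mathcal J,\C)$ is nonzero in degree $2r$. So $LC(V)$ has coordinate ring $R=\C[A,B]/\langle AB,BA\rangle$, which is symmetric in $A$ and $B$.

Suppose that $V$ is tame. Then $Z(f)$ is acyclic for a generic quadratic form $f$. By Nakayama's lemma, $\mathcal Z$ is acyclic at the origin, and so is its graded algebraic version. The latter resolves $R/\langle\det A\rangle$, and its $i$-th term is $Z_i\otimes_\C\C[B]$, generated in $B$-degree $i$. The ideal $\langle\det A\rangle\subset R$ is isomorphic to $\C[A]$, which is resolved by the Koszul complex on $B$. Hence $\Tor_i^{\C[A,B]}(R,\C)$ lies in $B$-degrees at most $i$. By symmetry it also lies in $A$-degrees at most $i$.

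The part of $R$ of $B$-degree one is $M=\mathcal J/\langle\det A\rangle$, with its generators placed in degree $0$. It follows that $\Tor_3^{\C[A]}(M,\C)$ lies in degrees at most $3$. But this module is nonzero in degree $2r-(r-1)\ge4$, a contradiction.

By Theorem \ref{char}, some nonlinear section of $V$ has no Milnor formula.
\end{ex}

\section{The Bruce-Roberts number}

We return to an arbitrary reduced germ, not necessarily holonomic.

\begin{thm}\label{BRthm}
Suppose that $\mu_{BR}(f,X)<\infty$. Then
\[
\mu_{BR}(f,X)=\mu_{BR}^-(f,X)+\mu(f)-\dim_\C\frac{\OO_n}{Jf+I_X}+\dim_\C\frac{I_X\cap Jf}{I_XJf}-\varepsilon,
\]
where $0\le\varepsilon\le\beta(X)$. In particular, \eqref{second} holds for every Cohen-Macaulay germ $X$.
\end{thm}

\begin{proof}
Put $\varepsilon=\dim_\C(df(\Theta_X)\cap I_X)/I_XJf$. It is at most $\beta(X)$ by Proposition \ref{key}. The sequence \eqref{seq} gives
\[
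\mu_{BR}(f,X)=\mu_{BR}^-(f,X)+\dim_\C\frac{I_X}{I_XJf}-\varepsilon .
\]
The module $I_X/I_XJf$ has the submodule $(I_X\cap Jf)/I_XJf$, with quotient $(I_X+Jf)/Jf$. This quotient has dimension $\mu(f)-\dim_\C\OO_n/(Jf+I_X)$.
\end{proof}

The proofs of Proposition \ref{key} and Theorem \ref{BRthm} do not use that $df$ is closed, so they hold equally for a holomorphic $1$-form. The Cohen-Macaulay hypothesis in \eqref{second} cannot be removed, even for isolated singularities.

\begin{ex}
Let $X\subset\C^4$ be the union of the planes $x_1=x_2=0$ and $y_1=y_2=0$. Then $\Theta_X$ is generated by the fields $x_i\partial/\partial x_j$ and $y_i\partial/\partial y_j$. For $f=x_1^2+x_2^2+y_1^2+y_2^2+x_1y_1$, the ideal $df(\Theta_X)$ is generated by
\[
2x_1^2+x_1y_1,\quad 2y_1^2+x_1y_1,\quad x_1x_2,\quad x_1y_2,\quad x_2y_1,\quad y_1y_2,\quad x_2^2,\quad y_2^2 .
\]
So $\mu_{BR}(f,X)=7$ and $\mu_{BR}^-(f,X)=5$. Since $Jf=\m$, we have $\dim_\C I_X/I_XJf=4$, and therefore $\varepsilon=2$.
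\end{ex}

It was remarked in \cite[Section 3]{rel} that the identity of Corollary \ref{hyp}, wherever it is available, has the following consequence.

\begin{cor}
Let $X$ be a holonomic hypersurface. Then $LC(X)$ is Cohen-Macaulay if and only if $LC(X)^-$ is Cohen-Macaulay.
\end{cor}

\begin{proof}
Let $f$ be a generic quadratic form and $l$ a small generic linear form. As in Proposition \ref{equiv}, each space is Cohen-Macaulay exactly when the corresponding Bruce-Roberts number is conserved from $f$ to $f+l$. At every point the two numbers differ by the Milnor number, which is conserved.
\end{proof}

\subsection{Cohen-Macaulay germs of codimension 2}

In codimension two, the last two terms of \eqref{second} combine into a single length. For an ICIS this was shown in \cite[Section 4.1]{ICIS} using duality in the Milnor algebra, and the same idea applies here. Let $\omega_X$ be the canonical module of $\OO_X$.

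\begin{cor}
Let $X$ be Cohen-Macaulay of codimension $2$, and suppose that $\mu_{BR}(f,X)<\infty$. Then
\[
\mu_{BR}(f,X)=\mu_{BR}^-(f,X)+\mu(f)+\dim_\C\frac{\omega_X}{Jf\,\omega_X}.
\]
For a complete intersection, the last term is $\dim_\C\OO_n/(Jf+I_X)$.
\end{cor}

\begin{proof}
Put $R=\OO_n/Jf$ and $t_i=\dim_\C\Tor_i^{\OO_n}(\OO_X,R)$. Theorem \ref{BRthm} reads
\[
\mu_{BR}(f,X)=\mu_{BR}^-(f,X)+\mu(f)-t_0+t_1 .
\]
Take a free resolution $0\to F_2\to F_1\to\OO_n\to\OO_X\to0$. The alternating sum of its ranks is zero, so $t_1-t_0=t_2$. Since $\omega_X$ is the cokernel of $F_1^*\to F_2^*$,
\[
\Tor_2^{\OO_n}(\OO_X,R)=\ker(F_2\otimes R\to F_1\otimes R)=\Hom_R(\omega_X\otimes R,R).
\]
The ring $R$ is Artinian Gorenstein or zero, so $\Hom_R(-,R)$ preserves lengths. Thus $t_2=\dim_\C\omega_X/Jf\,\omega_X$. For a complete intersection, $\omega_X\cong\OO_X$.
\end{proof}

\end{document}
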